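\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb,times,enumerate}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\lto{\longrightarrow}
\def\CC{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\Pic{{\rm Pic}\,}
\def\Apic{{\rm APic}\,}
\def\NS{{\rm NS}\,}
\def\Spec{{\rm Spec}\,}
\def\II{{\rm II}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\baselineskip=16pt

\title[Picard groups of general projections of surfaces]
{\Large\bf Picard groups of general projections of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

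\thanks{AMS 2020 {\em Mathematics Subject Classification}.
Primary 14C22, 14N05; Secondary 14J70, 14M10.}

\begin{abstract} We prove a Noether--Lefschetz theorem for the non-normal surfaces obtained by projecting a smooth complex surface $S \subset \P^r$, $r\ge 4$, to $\P^3$. For a very general center of projection, the Picard group of the image is generated by the hyperplane class, unless $S$ contains a line of self-intersection $2-\deg S$. In that case it is freely generated by the hyperplane class and that line. If $S$ is defined over a number field, the same holds for all rational centers outside a thin set.
\end{abstract}

\maketitle

\section{Introduction}

The Noether--Lefschetz theorem says that the Picard group of a very general complex surface of degree at least four in $\P^3$ is generated by the hyperplane class (see \cite{GH}). Lopez \cite{L} extended it to smooth surfaces containing a given curve. Ravindra and Srinivas \cite{RS} proved a version for class groups of surfaces in a normal threefold, and Brevik and Nollet \cite{BN1}, \cite{BN2} computed class groups and Picard groups of very general surfaces of high degree with a prescribed base locus. In all of these theorems the surfaces are normal.

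The classical way of putting an arbitrary surface into $\P^3$ leads outside this setting. If $S\subset \P^r$ is a smooth nondegenerate surface and $r\ge 4$, then a general projection $X\subset \P^3$ has a double curve, with finitely many pinch points and triple points, and $S$ is its normalization. The Noether--Lefschetz problem for these models is to decide which line bundles on $S$ descend to $X$. Here only the center of projection moves, so the Hodge structure of $S$ does not vary, and the answer must come from the gluing along the double curve.

Two earlier results are close to this problem. Hartshorne and Polini \cite[4.1]{HP} showed that a line bundle on $S$ descends if and only if its restriction to the inverse image of the double curve is pulled back from that curve. They found $\Pic X=\Z$ for the Steiner surface and several other surfaces of low degree, whereas $\Pic X=\Z^2$ for the ruled cubic \cite[\S 6]{H}. Ilic \cite{I} proved that the inverse image of the double curve is an ample divisor on $S$, except when $S$ is an isomorphic projection of a Roth surface. His theorem accounts for the curves on $S$ that stay away from the singularities of $X$, but says nothing about line bundles that descend across them. Curves on general projections have also been studied by Zhang \cite{Zh}. As far as we know, $\Pic X$ has been computed only in individual examples.

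In this paper we solve the problem for every smooth surface and every embedding. We show in Theorem \ref{main} that for a very general center, $\Pic X$ is generated by the hyperplane class $H$, with one family of exceptions: if $S$ contains a line $\ell$ with $\ell^2=2-\deg S$, then $\Pic X=\Z H\oplus \Z\ell$. There is no hypothesis on the degree, the geometric genus, the irregularity, or the positivity of the embedding.

In Section 2 we introduce the bundle of chords of $S$, and show that a line bundle that descends to all general projections gives a relation among the divisors on this bundle that are contracted by its map to $\P^4$. Only those divisors matter that are moved by exchanging the two ends of a chord, and the heart of the paper is their classification. In Section 3 we treat the ones that meet every chord, by a local computation along the diagonal. In Section 4 we show that the others come from pairs of coplanar curves on $S$, and we determine these pairs.

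Section 5 contains the main theorem and its version over number fields. In Section 6 we give examples, and apply the theorem to curves and almost Cartier divisors on $X$.

We work over $\CC$. Some hypothesis on the field is needed, since the theorem is false over the algebraic closure of a finite field (Remark \ref{finite}). A property holds for a {\it very general} point of a variety if it holds outside a countable union of proper closed subsets.

\section{Chords and Projections}

We begin by fixing notation for the whole paper. Line bundles are written additively.

\begin{Assumptions}\label{A1} Let $S\subset \P^r$, $r\ge 4$, be a smooth irreducible projective surface, not contained in a hyperplane, with hyperplane class $H$ and degree $d$. Let $G$ be the Grassmannian of linear subspaces $\Lambda\subset \P^r$ of dimension $r-4$. If $\Lambda\cap S=\emptyset$, let $\pi: S\lto X\subset \P^3$ be the projection from $\Lambda$ onto its image. We also write $H$ for the hyperplane class of $X$.
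\end{Assumptions}

Note that $d\ge 3$. For general $\Lambda$ the surface $X$ has ordinary singularities and $\pi$ is its normalization (see \cite{MP} or \cite[\S 2]{CF}).

If $\ell\subset S$ is a line, the projection from $\ell$ extends to a morphism $S\to \P^{r-2}$ given by sections of $H-\ell$. In particular $H-\ell$ is nef. The image is a curve if and only if $(H-\ell)^2=d-2+\ell^2$ is zero.

\begin{Definition}{\rm A {\it Roth line} on $S$ is a line $\ell\subset S$ with $\ell^2=2-d$, or equivalently, a line from which $S$ projects onto a curve.}
\end{Definition}

These are the lines that occur in the theorem of Ilic \cite{I}. We prove directly the two facts about them that we need.

\begin{Proposition}\label{roth} Adopt assumptions \ref{A1}, and let $\ell$ be a Roth line on $S$.
\begin{enumerate}
\item[(a)] There is no other Roth line on $S$.
\item[(b)] For general $\Lambda$, the map $\pi$ is an isomorphism over a neighborhood of $\pi(\ell)$.
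\end{enumerate}
\end{Proposition}
\demo The projection from $\ell$ maps $S$ onto a nondegenerate curve in $\P^{r-2}$, of some degree $k\ge 2$. Thus $H-\ell$ is numerically equivalent to $kF$, where $F$ is any fiber of the map to the normalization of this curve, and $H\cdot F=(d-1)/k$. Let $\ell'$ be another line on $S$. The number $(H-\ell)\cdot \ell'=1-\ell\cdot\ell'$ is $0$ or $1$ and is divisible by $k$, so it is zero. Hence $\ell'$ lies in a fiber $F$. Since $H-\ell'$ is nef,
$$1-(\ell')^2=(H-\ell')\cdot \ell'\le (H-\ell')\cdot F=\frac{d-1}{k}<d-1 .$$
This proves $(a)$.

For $(b)$, the cone over $S$ with vertex $\ell$ has dimension three, so a general $\Lambda$ does not meet it. This cone contains all lines joining a point of $\ell$ to another point of $S$, and hence also the tangent planes of $S$ along $\ell$. Therefore at each $x\in\ell$ the finite map $\pi$ is unramified and $\pi^{-1}(\pi(x))=\{x\}$. It follows that $\pi$ is a closed immersion, hence an isomorphism, over a neighborhood of $\pi(x)$ in $X$.
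\QED

In the situation of $(b)$ we also write $\ell$ for the line $\pi(\ell)$. It is a Cartier divisor on $X$.

Now let $Z$ be the blow-up of $S\times S$ along the diagonal, with exceptional divisor $E$ and projections $p_1,p_2:Z\to S$. A point of $Z-E$ is a pair $(x,y)$ of distinct points, and a point of $E$ is a pair $(x,v)$, where $v$ is a tangent direction at $x$. Each $z\in Z$ determines a chord or tangent line $\lambda_z\subset\P^r$. The {\it bundle of chords} is the smooth fivefold
$$B=\{(z,p)\in Z\times \P^r \mid p\in \lambda_z\}.$$
We denote by $q:B\to Z$ and $\beta:B\to \P^r$ the projections, and we set $E_B=q^{-1}(E)$. The $\P^1$-bundle $q$ has two sections $\Sigma_i=\{(z,p_i(z))\}$, which meet along $\Sigma_0=\Sigma_1\cap E_B=\Sigma_2\cap E_B$. Exchanging $x$ and $y$ defines an involution $\tau$ of $Z$ and of $B$. It satisfies $\beta\tau=\beta$, fixes $E_B$ pointwise, and exchanges $\Sigma_1$ with $\Sigma_2$. For $M\in\Pic S$ we put
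$$\delta(M)=q^*(p_1^*M-p_2^*M)\in \Pic B .$$
Finally, let $\Gamma_\Lambda=\beta^{-1}(\Lambda)$.

\begin{Proposition}\label{family} Adopt assumptions \ref{A1}. There is a dense open subset $G^\circ\subset G$ over which the $\Gamma_\Lambda$ form a smooth projective family of curves $\Gamma\to G^\circ$, and such that $\delta(\pi^*M)$ is trivial on $\Gamma_\Lambda$ for all $\Lambda\in G^\circ$ and all $M\in \Pic X$.
\end{Proposition}
\demo The variety $\{(b,\Lambda)\mid \beta(b)\in\Lambda\}$ is a Grassmann bundle over $B$, so it is smooth and irreducible of dimension $\dim G+1$. It dominates $G$. Indeed, $\pi$ cannot be an embedding, because a surface in $\P^3$ is linearly normal while $h^0(\O_S(H))\ge 5$; so $\Lambda$ meets some $\lambda_z$. Generic smoothness gives the first statement, and we may assume $\Lambda\cap S=\emptyset$ for $\Lambda\in G^\circ$.

If $\lambda_z$ meets $\Lambda$, then $\pi$ takes the same value at its two ends. Since $\Gamma_\Lambda$ is reduced, the two morphisms $\pi p_1q$ and $\pi p_2q$ from $\Gamma_\Lambda$ to $X$ are equal. So they have the same effect on $M$.
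\QED

We shrink $G^\circ$ so that for $\Lambda\in G^\circ$ the map $\pi$ is birational, $X$ has ordinary singularities, and the conclusion of Proposition \ref{roth}(b) holds if there is a Roth line. The curves $\Gamma_\Lambda$ are allowed to be disconnected.

It will be convenient to project in two steps, first to $\P^4$ and then from a point.

\begin{Lemma}\label{P4} Adopt assumptions \ref{A1}. Let $\Lambda_0\subset\P^r$ be a general linear subspace of dimension $r-5$ (empty if $r=4$), and let $\varphi:S\to S'\subset\P^4$ be the projection from $\Lambda_0$ onto its image. The following hold:
\begin{enumerate}
\item[(a)] The map $\varphi$ is unramified, and it is an isomorphism except over finitely many points of $S'$. At each of these, two smooth sheets of $S'$ meet transversally. The set $\beta^{-1}(\Lambda_0)$ is finite and disjoint from $E_B$.
\item[(b)] A general $\Lambda\in G$ containing $\Lambda_0$ belongs to $G^\circ$.
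\item[(c)] If $\ell\subset S$ is a line, and $S'$ projects from $\varphi(\ell)$ onto a curve, then $\ell$ is a Roth line.
\end{enumerate}
\end{Lemma}
\demo For $r=4$ there is nothing to prove. Statement $(a)$ is the classical description of a general projection to $\P^4$ (see \cite{MP}, \cite[\S 2]{CF}), and $(b)$ holds because the variety of flags $\Lambda_0\subset\Lambda$ is irreducible.

For $(c)$, let $\ell$ be a line that is not a Roth line. The projection of $S$ from $\ell$ is a nondegenerate surface in $\P^{r-2}$, with $r-2\ge3$, so its tangent plane is not constant. Hence for two general points $x_1,x_2\in S$, the spans of $\ell$ with the tangent planes at $x_1$ and $x_2$ are distinct linear spaces of dimension four. If $\Lambda_0$ misses one of them, then $S'$ projects from $\varphi(\ell)$ dominantly to $\P^2$. The $\Lambda_0$ that meet both lie on two distinct irreducible Schubert divisors, so they have codimension at least two. Since $S$ is not a plane, its lines form a family of dimension at most one. This proves $(c)$.
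\QED

\begin{Assumptions}\label{A2} In addition to assumptions \ref{A1}, fix $\Lambda_0$ and $\varphi$ as in Lemma \ref{P4}. Let $B^\circ=B-\beta^{-1}(\Lambda_0)$, and let $\gamma:B^\circ\to\P^4$ be the composition of $\beta$ with the projection from $\Lambda_0$.
\end{Assumptions}

We call a prime divisor $D\subset B$ {\it vertical} if the closure $W_D$ of $\gamma(D\cap B^\circ)$ is not all of $\P^4$. We call it {\it symmetric} if $\tau(D)=D$. The next statement is an instance of the classical principle that a divisor that is trivial on the generic fiber of a map is equivalent to a sum of vertical divisors (cf. \cite{W}).

\begin{Proposition}\label{vertical} Adopt assumptions \ref{A2}. Let $M\in\Pic S$, and assume that $\delta(M)$ is trivial on every geometric fiber of $\Gamma\to G^\circ$. Then some positive multiple of $\delta(M)$ is linearly equivalent to an integral combination of vertical divisors.
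\end{Proposition}
\demo The points of $\P^4$ correspond to the spaces $\Lambda\in G$ containing $\Lambda_0$. By Lemma \ref{P4}(b), the generic point $\eta$ of $\P^4$ lies in $G^\circ$. By hypothesis $\delta(M)$ becomes trivial on $\Gamma_\eta$ after a finite field extension, say of degree $n$. Taking the norm, we find that $n\delta(M)$ is trivial on $\Gamma_\eta$, and hence on the generic fiber of $\gamma$, which is open in $\Gamma_\eta$. A trivializing section there is a rational section of $n\delta(M)$ on $B$ whose zeros and poles are vertical.
\QED

Since $\tau^*\delta(M)=-\delta(M)$, the symmetric divisors can be eliminated from such a relation. So we must find the vertical divisors that are not symmetric.

\section{A local computation along the diagonal}

If $D$ is not symmetric, then $D$ and $\tau(D)$ are two different divisors with the same image, and both contain $D\cap E_B$. This forces $\gamma$ to degenerate along $D\cap E_B$. In this section we exploit that observation.

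Let $u=(u_1,u_2)$ be local analytic coordinates on $S$, and let $f(u)\in\CC^5$ be a local lifting of $\varphi$. Subscripts on $f$ denote derivatives. For $(x,v)\in E$ we set
$$A(x,v)=\langle f,\ f_1,\ f_2,\ f_{v1},\ f_{v2}\rangle\subset \CC^5,$$
where everything is evaluated at $x$. If $\II_x:{\rm Sym}^2T_xS\to N_x$ is the second fundamental form of the immersion $\varphi$, with values in the two-dimensional normal space, then $A(x,v)=\CC^5$ if and only if $\II_x(v,\cdot)$ is surjective.

\begin{Lemma}\label{diff} Adopt assumptions \ref{A2}.
\begin{enumerate}
\item[(a)] Let $b\in E_B-\Sigma_0$ lie over $(x,v)$. Then the differentials at $b$ of $\gamma$ and of $\gamma|_{E_B}$ have the same image, namely the tangent space to the linear space $\P(A(x,v))$.
\item[(b)] For general $(x,v)\in E$ we have $A(x,v)=\CC^5$. In particular $\II_x$ is surjective for general $x\in S$.
\end{enumerate}
\end{Lemma}
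\demo Near a point of $E$ we can use coordinates $(u,s,w)$ on $Z$, where the two points are $u$ and $u+sv$ with $v=(1,w)$, and $E$ is given by $s=0$. On $B-\Sigma_1$ there is a further coordinate $\mu$ such that $\gamma$ is given by the vector
$$\frac{f(u+sv)-f(u)}{s}+\mu f(u).$$
At $s=0$ this vector is $f_v+\mu f$. Its derivatives with respect to $\mu$, $w$, and $u_i$ are $f$, $f_2$, and $f_{vi}+\mu f_i$. Together these five vectors span $A(x,v)$. The derivative with respect to $s$ is $\frac12 f_{vv}$, which lies in $A(x,v)$. This proves $(a)$.

Suppose some point of $\P^4$ is not in $\gamma(E_B)$. Projecting from it gives an unramified morphism $S\to\P^3$. By the theorem of Fulton and Hansen \cite{FH}, an unramified morphism from an irreducible projective variety of dimension $n$ to $\P^m$, with $m<2n$, is a closed immersion. We saw in the proof of Proposition \ref{family} that this is impossible. So $\gamma|_{E_B}$ is surjective, and $(b)$ follows from $(a)$ by generic smoothness.
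\QED

\begin{Theorem}\label{horizontal} Adopt assumptions \ref{A2}. Let $D$ be a vertical divisor with $q(D)=Z$. Then $D$ is symmetric, or is one of the sections $\Sigma_1,\Sigma_2$.
\end{Theorem}
\demo The intersection $D\cap E_B$ has pure dimension three and maps onto $E$. Let $Y$ be a component that maps onto $E$.

First suppose $Y\ne\Sigma_0$, and let $b$ be a general point of $Y$. By Lemma \ref{diff}, the map $\gamma|_{E_B}$ is \'etale at $b$ and $\gamma$ is smooth at $b$. Thus $\gamma(Y)$ has dimension three, so it equals $W_D$, and $W_D$ is smooth at $\gamma(b)$. Hence $\gamma^{-1}(W_D)$ is a smooth divisor near $b$. It contains $D$ and $\tau(D)$, and both of them pass through $b$. Therefore $D=\tau(D)$.

Now suppose $Y=\Sigma_0$. We work near a general point of $\Sigma_0$, using affine coordinates on $\P^4$ and the coordinates $(u,s,w)$ on $Z$ from the previous proof. There is a coordinate $t$ on the fibers of $q$ such that
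$$\gamma=\varphi(u)+t\,\frac{\varphi(u+sv)-\varphi(u)}{s}.$$
Here $\Sigma_1$ is given by $t=0$ and $\Sigma_2$ by $t=s$. Let $e_1,e_2$ be local equations of $S'$, which is smooth at the point in question. As $e_j\circ\gamma$ vanishes on both sections, we can write
$$e_j\circ\gamma=t(t-s)h_j .$$
Setting $s=0$ and comparing coefficients of $t^2$ gives
$$h_j|_{s=t=0}=\tfrac12\, d^2e_j(\varphi_v,\varphi_v)=-\tfrac12\, de_j(\varphi_{vv}).$$
So along $\Sigma_0$ the pair $(h_1,h_2)$ is $-\frac12\II_x(v,v)$. By Lemma \ref{diff}(b) its entries are linearly independent quadratic forms in $v$.

It follows that near a general point of $\Sigma_0$ the ideal of $S'$ pulls back to the ideal of $\Sigma_1+\Sigma_2$. Thus $\gamma$ lifts there to the blow-up of $\P^4$ along $S'$. The lifting restricts on $\Sigma_0$ to $(x,v)\mapsto (x,[\II_x(v,v)])$, so it maps $\Sigma_0$ dominantly to the exceptional divisor over the smooth locus of $S'$. The closure of the image of $D$ in the blow-up is irreducible, has dimension at most three, and contains this exceptional divisor. Hence it is the closure of that divisor, and $W_D= S'$. But near our point $\gamma^{-1}(S')=\Sigma_1\cup\Sigma_2$, so $D$ is one of the two sections.
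\QED

A prime divisor that does not map onto $Z$ is of the form $q^{-1}(\Delta)$ for a prime divisor $\Delta\subset Z$. The same computation disposes of one case of this kind.

\begin{Proposition}\label{quadric} Adopt assumptions \ref{A2}. Let $D=q^{-1}(\Delta)$ be a vertical divisor such that $W_D$ is a smooth quadric threefold containing $S'$. Then $D$ is symmetric.
\end{Proposition}
\demo Write $W=W_D$. Being a divisor on a smooth threefold, $S'$ is Cohen--Macaulay. Its singularities are isolated, so it is normal. Hence $\varphi$ is an isomorphism onto $S'$ and $B^\circ=B$.

We claim that $D\cap E_B$ maps onto $W$. Let $p\in W-S'$. The fiber of $D$ over $p$ contains a complete irreducible curve $C$. If $C$ did not meet $E_B$, the planes in $\CC^5$ corresponding to the chords parametrized by $C$ would form the bundle $\O_C(-p_1^*H)\oplus \O_C(-p_2^*H)$. A vector representing $p$ is a section of this bundle, and neither of its components vanishes anywhere, because $p\notin S'$. Then both $p_i^*H$ would be trivial on $C$, so both ends of the chord would be constant and $C$ would be a point. This proves the claim.

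Let $Y$ be a component of $D\cap E_B$ that maps onto $W$. It is a union of fibers of $q$. Let $b\in Y$ be a general point, lying over $(x,v)$. If $D\neq \tau(D)$, then $\gamma^{-1}(W)$ is singular at $b$, so $\gamma$ is not smooth at $b$ and $A(x,v)\ne\CC^5$. On the other hand, by generic smoothness of $Y\to W$ and Lemma \ref{diff}(a), the space $\P(A(x,v))$ contains the tangent hyperplane of $W$ at $\gamma(b)$. So the two are equal. Since $A(x,v)$ does not change as $b$ moves in its fiber of $q$, the quadric $W$ has a constant tangent hyperplane along a line. This is impossible for a smooth quadric.
\QED

\section{Results on plane curves}

It remains to consider the vertical divisors $q^{-1}(\Delta)$ in general. Since $E$ is symmetric, we may regard $\Delta$ as a prime divisor in $S\times S$.

\begin{Theorem}\label{pulled} Adopt assumptions \ref{A2}. Let $D=q^{-1}(\Delta)$ be a vertical divisor that is not symmetric. Then $\Delta$ is $\ell\times S$ or $S\times \ell$, where $\ell$ is a Roth line.
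\end{Theorem}

The proof uses two lemmas. The first rests on the classical description, due to B. Segre, of threefolds with a three-dimensional family of lines. We include the short argument.

\begin{Lemma}\label{planes} With the hypotheses of Theorem \ref{pulled}, there are a smooth irreducible curve $T$, a nonconstant family of planes $\Pi_t\subset\P^4$, and two flat families of integral curves $C_t\ne C'_t$ on $S$, for $t\in T$, such that $\varphi(C_t)$ and $\varphi(C'_t)$ lie in $\Pi_t$, and $\Delta$ is the closure of the union of the $C_t\times C'_t$.
\end{Lemma}
\demo Let $\mathcal F$ be the closure of the family of lines joining $\varphi(x)$ to $\varphi(y)$, for general $(x,y)\in\Delta$. It is irreducible, and its lines sweep out $W=W_D$. If they all lie in $S'$, then $\dim\mathcal F\le 1$, and for reasons of dimension $\Delta$ is the closure of the set of all pairs of points on a general line of $\mathcal F$. This set is symmetric, contrary to hypothesis. So a general line of $\mathcal F$ meets $S'$ in a finite set, and $\dim\mathcal F=3$. A surface has at most a two-dimensional family of lines, hence $\dim W=3$. One of the projections $\Delta\to S$ is surjective, so $S'\subset W$. In particular $W$ is not a hyperplane.

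At a general point $p\in W$ the second fundamental form of $W$ is therefore nonzero. It defines a quadric cone with vertex $p$ in the tangent hyperplane, and this cone contains every line of $W$ through $p$. There are infinitely many such lines. If the form has rank three, the cone is irreducible and so is contained in $W$. Then a general hyperplane section of $W$ has two lines through its general point, so it is a quadric surface. Thus $W$ is a quadric, and it is smooth because the rank is three. This is excluded by Proposition \ref{quadric}.

So the cone consists of one or two planes. The lines of $\mathcal F$ through $p$ form a family of pure dimension one, each component of which sweeps out one of these planes. Hence a general line of $\mathcal F$ lies in a plane contained in $W$, and at most two such planes pass through a general point of $W$. These planes thus form a one-dimensional family $\Pi_t$.

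Choose a component of the set of triples $(t,x,y)$, with $(x,y)\in\Delta$ and $\varphi(x),\varphi(y)\in\Pi_t$, that dominates $\Delta$. Its fiber over $t$ lies in $\varphi^{-1}(\Pi_t)\times \varphi^{-1}(\Pi_t)$, and $\varphi^{-1}(\Pi_t)$ has dimension at most one. So $t$ is not constant, and the general fiber is a union of products of two irreducible curves. After passing to an open subset of a finite cover of the parameter curve, we can select one such product $C_t\times C'_t$ algebraically in $t$. The union of these is dense in $\Delta$. Finally $C_t\ne C'_t$ for general $t$, because $\Delta$ is not symmetric.
\QED

The second lemma uses the classical method of foci, which is applied to general projections in \cite{CF}.

\begin{Lemma}\label{foci} In the situation of Lemma \ref{planes}, for general $t$ one of the curves $C_t$, $C'_t$ is a line.
\end{Lemma}
\demo Shrinking $T$, we may assume that $\Pi_t$ is defined by two linear forms $a_t,b_t$ depending regularly on $t$. Let a dot denote the derivative with respect to a local parameter on $T$. The {\it focal space} is the linear subspace $\Phi_t\subset\Pi_t$ defined by $\dot a_t=\dot b_t=0$. Since the family is not constant, $\Phi_t\ne\Pi_t$ for general $t$.

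Let $g,g'$ be local equations of the two families of curves in $S\times T$. The pullback of $a_t$ is divisible by $gg'$. By the Leibniz rule, the pullback of $\dot a_t$ lies in the ideal $(g,g')$, and the same holds for $\dot b_t$. So the scheme $C_t\cap C'_t$ maps into $\Phi_t$.

Fix a general $t$, and let $c=\varphi(C_t)$ and $c'=\varphi(C'_t)$. We claim that the scheme $c\cap c'$ is contained in $\Phi_t$. At smooth points of $S'$ we have just seen this. So let $o\in c\cap c'$ be a double point of $S'$.

Suppose that $C_t+C'_t$ is singular at one of the two points over $o$. Then $\Pi_t$ is the tangent plane of the corresponding sheet. It meets the tangent plane of the other sheet only at $o$, so the other sheet contains no branch of $c\cup c'$ through $o$. Therefore $\varphi$ identifies $C_t\cap C'_t$ with $c\cap c'$ near $o$, and we conclude as before. In the remaining case $c$ and $c'$ are smooth at $o$ and lie on different sheets. Then $c\cap c'$ is reduced at $o$, and we only need $o\in\Phi_t$. As $t$ is general and $S'$ has finitely many double points, $o$ lies on every plane of the family. Differentiating $a_t(o)=b_t(o)=0$ gives $o\in\Phi_t$. This proves the claim.

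Thus $c\cap c'$ is contained in a line. Its homogeneous ideal in the plane $\Pi_t$ is generated by the equations of $c$ and $c'$, so one of these equations is linear. Since $\varphi$ is birational on every curve, one of $C_t$, $C'_t$ has degree one.
\QED

\noindent{\bf Proof of Theorem \ref{pulled}.} We first show that the two families in Lemma \ref{planes} cannot both be nonconstant. Suppose they are. Write $C=C_t$ and $C'=C'_t$ for general $t$, so that $C^2\ge0$ and $(C')^2\ge 0$. By Lemma \ref{foci} we may assume that $C$ is a line. The Hodge index theorem gives $dC^2\le 1$, hence $C^2=0$. Distinct lines of the family are therefore disjoint, and $\varphi(C)$ avoids the double points of $S'$. By B\'ezout's theorem in $\Pi_t$ we get $C\cdot C'=e$, where $e=H\cdot C'$.

Now $C'-eH$ is orthogonal to the nonzero class $C$ of square zero. By the Hodge index theorem again, $(C'-eH)^2\le0$, that is,
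$$(C')^2\le (2-d)e^2<0 .$$
This is a contradiction.

So one of the families is constant, say $C_t=\ell$ for all $t$. Since $\varphi(\ell)$ lies in two different planes, $\ell$ is a line. The curves $C'_t$ must then sweep out a dense subset of $S$, so $\Delta=\ell\times S$. Each $\varphi(C'_t)$ lies in a plane through $\varphi(\ell)$. Hence $S'$ projects from $\varphi(\ell)$ onto a curve, and $\ell$ is a Roth line by Lemma \ref{P4}(c).
\QED

\section{The Picard group of a general projection}

We now combine the results of the last two sections. In the next two statements, terms involving $\ell$ are to be omitted if $S$ has no Roth line.

\begin{Proposition}\label{kernel} Adopt assumptions \ref{A1}, and let $\ell$ be the Roth line of $S$. Let $M\in\Pic S$, and assume that $\delta(M)$ is trivial on every geometric fiber of $\Gamma\to G^\circ$. Then some positive multiple of $M$ lies in the subgroup generated by $H$ and $\ell$.
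\end{Proposition}
\demo Choose $\Lambda_0$ as in Lemma \ref{P4}. By Proposition \ref{vertical} there is a relation $n\delta(M)\sim\sum a_DD$ with $n>0$ and all $D$ vertical. Subtracting its image under $\tau$ gives
$$2n\delta(M)\sim\sum a_D(D-\tau(D)).$$
We restrict this to $B-E_B$. By Theorems \ref{horizontal} and \ref{pulled} and Proposition \ref{roth}(a), it becomes
$$2n\delta(M)\sim a(\Sigma_1-\Sigma_2)+b\,\delta(\ell)$$
for some integers $a,b$. Over $Z-E$, the bundle $B$ is the bundle of lines in $\O(-p_1^*H)\oplus\O(-p_2^*H)$. If $\zeta=\beta^*\O(1)$, it follows that $\Sigma_1\sim\zeta-q^*p_2^*H$ and $\Sigma_2\sim\zeta-q^*p_1^*H$ there. Hence $\Sigma_1-\Sigma_2\sim\delta(H)$, and $\delta(2nM-aH-b\ell)$ is trivial on $B-E_B$.

Fix $y\in S$ and pull back by the map $x\mapsto((x,y),x)$. We find that $2nM-aH-b\ell$ is trivial on $S-\{y\}$, and therefore on $S$.
\QED

The next lemma allows us to divide by integers on $X$. For the subgroup generated by $H$ alone, the absence of torsion in the quotient is well known (see \cite[\S 7]{HP}).

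\begin{Lemma}\label{saturated} Adopt assumptions \ref{A1}, let $\Lambda\in G^\circ$, and let $P\subset\Pic X$ be the subgroup generated by $H$ and the Roth line $\ell$. Let $M\in\Pic X$. If a positive multiple of $\pi^*M$ is numerically equivalent to an element of $\pi^*P$, then $M\in P$.
\end{Lemma}
\demo By hypothesis there are $n>0$ and $M'\in P$ such that $nM-M'$ has degree zero on every curve of $X$. A numerically trivial line bundle on a projective scheme has a positive multiple in ${\rm Pic}^0$ \cite[9.6.3]{K}. Here ${\rm Pic}^0X=0$, because $H^1(X,\O_X)=0$ for a surface in $\P^3$. So a positive multiple of $M$ lies in $P$.

If there is no Roth line, let $V=\P^3$. Otherwise let $V\subset\P^3\times\P^1$ be the blow-up of $\P^3$ along $\ell$, with exceptional divisor $R$. Since $X$ is smooth along $\ell$, its strict transform is isomorphic to $X$, and $R$ restricts to $\ell$ on it. Its class is $(d-1)H+(H-R)$, which is ample. So in both cases $X$ is an ample divisor in a smooth projective threefold $V$ with $\Pic V=H^2(V,\Z)$, and $P$ is the image of $\Pic V$.

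The smooth affine threefold $V-X$ has the homotopy type of a complex of real dimension at most three \cite{AF}. Hence $H^3(V,X;\Z)\cong H_3(V-X,\Z)$ is torsion free, and so is its subgroup ${\rm coker}(H^2(V,\Z)\to H^2(X,\Z))$. Therefore $c_1(M)$ is the Chern class of an element of $P$. By the exponential sequence and $H^1(X,\O_X)=0$, the map $c_1$ is injective on $\Pic X$. Thus $M\in P$.
\QED

\begin{Theorem}\label{main} Let $S\subset\P^r$, $r\ge4$, be a smooth irreducible nondegenerate complex projective surface of degree $d$, and let $X\subset\P^3$ be its projection from a very general center.
\begin{enumerate}
\item[(a)] If $S$ contains no line of self-intersection $2-d$, then $\Pic X=\Z H$.
\item[(b)] If $S$ contains such a line $\ell$, then $\Pic X=\Z H\oplus\Z\ell$.
\end{enumerate}
\end{Theorem}
\demo Let $\mathcal J={\rm Pic}^0(\Gamma/G^\circ)$. This is an abelian scheme over $G^\circ$, whose fiber at $\Lambda$ is the product of the Jacobians of the components of $\Gamma_\Lambda$. The map $\delta$ induces a homomorphism from the constant abelian scheme ${\rm Pic}^0S\times G^\circ$ to $\mathcal J$. After shrinking $G^\circ$, its cokernel is an abelian scheme $\mathcal A$ whose formation commutes with passage to fibers.

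Let $N\subset\NS S$ be the subgroup of classes $\nu$ such that $\delta(\nu)$ has degree zero on each component of $\Gamma_\Lambda$. This condition does not depend on $\Lambda$, since the family is smooth and proper and $G^\circ$ is connected. The group $N$ is finitely generated, and $\delta$ defines a homomorphism
$$N\lto \mathcal A(G^\circ),\qquad \nu\mapsto s_\nu .$$
Call a point $\Lambda\in G^\circ$ {\it typical} if $s_\nu(\Lambda)\ne0$ for every $\nu\in N$ with $s_\nu\ne0$. A very general point is typical. We prove the theorem for every typical $\Lambda$.

Let $M\in\Pic X$, and let $\nu$ be the class of $\pi^*M$. By Proposition \ref{family} we have $\nu\in N$ and $s_\nu(\Lambda)=0$. Hence $s_\nu=0$. So there are a finite Galois extension $K'$ of $K=\CC(G)$, say of degree $n$, and a point $\alpha\in({\rm Pic}^0S)(K')$ such that
$$\delta(\pi^*M)+\delta(\alpha)=0\quad\text{in }\ \mathcal J(K').$$
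Let $\alpha_0$ be the sum of the $n$ conjugates of $\alpha$. It is a rational map from the rational variety $G$ to an abelian variety, so it is constant. Then $M_0=n\pi^*M+\alpha_0$ is a line bundle on $S$, and the section of $\mathcal J$ defined by $\delta(M_0)$ vanishes at the generic point, hence everywhere. Proposition \ref{kernel} applies to $M_0$, which is numerically equivalent to $n\pi^*M$. By Lemma \ref{saturated} we conclude that $M\in P$.

Thus $\Pic X=P$. In case $(b)$ the classes $H$ and $\ell$ are independent, since their intersection matrix has determinant $-(d-1)^2$.
\QED

A very general center need not have algebraic coordinates. The proof nevertheless gives many centers that do. We use thin sets in the sense of Serre \cite[Ch. 9]{Se}. By Hilbert's irreducibility theorem, the complement of a thin set of rational points of a Grassmannian over a number field is Zariski dense.

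\begin{Theorem}\label{arithmetic} Assume that $S\subset\P^r$ in Theorem \ref{main} is defined over a number field $k\subset\CC$. Then the conclusion of Theorem \ref{main} holds, for the complex surface $X$, for all centers $\Lambda\in G(k)$ outside a thin set.
\end{Theorem}
\demo The N\'eron--Severi group does not change under extension of an algebraically closed field. So we may take $G^\circ$, $\mathcal A$, and the finitely generated group of sections $s_\nu$ to be defined over a finite extension $k'$ of $k$. N\'eron's specialization theorem \cite[\S 11.1]{Se} says that for an abelian variety over a field of rational functions $k'(t_1,\ldots,t_m)$, the specialization map on rational points is injective for all values of the parameters outside a thin set. As $G$ is rational, all points of $G(k')$ outside a thin set are typical. A thin subset of $G(k')$ meets $G(k)$ in a thin set \cite[\S 9.4]{Se}, and the result follows.
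\QED

\section{Examples and Applications}

Throughout this section $X$ denotes the projection of $S$ from a typical center, unless we say otherwise. Recall from \cite{H} that $\Apic X$ is the group of linear equivalence classes of almost Cartier divisors, that is, generalized divisors that are locally principal away from finitely many points. By a {\it curve} on $X$ we mean a subscheme of pure dimension one without embedded points and with no component in the singular locus. Such a curve is an almost Cartier divisor.

\begin{Corollary}\label{curves} Assume that $S$ has no Roth line. Then there is an exact sequence
$$0\to\Z H\lto\Apic X\lto\bigoplus_{x\in X}\Apic(\Spec\O_{X,x}),$$
where the sum is over the closed points. In particular:
\begin{enumerate}
\item[(a)] A curve on $X$ is the complete intersection of $X$ with another surface if and only if it is locally principal.
\item[(b)] Two curves $C,C'$ on $X$ have the same class in all the local groups if and only if $C'\sim C+mH$ for some integer $m$.
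\end{enumerate}
\end{Corollary}
\demo The kernel of the map to the local groups is $\Pic X$ by Jaffe's exact sequence (see \cite[2.15]{H}), and it equals $\Z H$ by Theorem \ref{main}. This gives the sequence and $(b)$. For $(a)$ we use in addition that $H^0(\O_{\P^3}(m))\to H^0(\O_X(m))$ is surjective for all $m$.
\QED

The local groups were computed by Hartshorne and Polini \cite[\S 6]{HP}. They are $\Z$ at an ordinary point of the double curve, $\Z/2\Z$ at a pinch point, and $\Z^3\oplus\CC^*$ at a triple point. So these explicit local invariants, together with the degree, determine a curve on $X$ up to linear equivalence.

\begin{Corollary} Every smooth geometrically irreducible projective surface over a number field $k$ is the normalization of a surface in $\P^3_k$ with ordinary singularities whose geometric Picard group is generated by the hyperplane class.
\end{Corollary}
\demo Embed the surface by the square of a very ample line bundle. The image spans a projective space of dimension at least five and contains no lines. Now apply Theorem \ref{arithmetic}.
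\QED

\begin{Example} $[$Surfaces with a Roth line, cf. \cite{I}$]$ {\rm Fix $k\ge2$ and $a\ge1$. Let $h$ and $f$ be the tautological class and the fiber class on the $\P^2$-bundle $\P(\O\oplus\O\oplus\O(k))$ over $\P^1$. The system $|h|$ maps this bundle onto a cone in $\P^{k+2}$ with vertex a line $\ell$, and it contracts a divisor $\ell\times\P^1$ onto $\ell$. A general member $S$ of the very ample system $|ah+f|$ meets each contracted curve transversally at one point. So $S$ is embedded as a smooth surface of degree $ka+1$, and $\ell$ is a Roth line on it. For all of these surfaces $\Pic X=\Z H\oplus\Z\ell$. Since $H-\ell=kf$, the class $mf$ descends to $X$ exactly when $k$ divides $m$.

For $k=2$ and $a=1$ we get the ruled cubic, and we recover the fact that $\Pic X$ has index two in $\Pic S$ (see \cite[\S 6]{H}, \cite[\S 6]{HP}).}
\end{Example}

\begin{Example} $[$Rational normal scrolls$]$ {\rm Let $S$ be the scroll of type $(a,b)$, with $1\le a\le b$ and $d=a+b\ge3$. If $a=1$, the directrix is a line of self-intersection $1-b=2-d$, so $\Pic X$ has rank two. If $a\ge2$, the only lines are the rulings, and $\Pic X=\Z H$. Thus the scrolls of types $(2,2)$ and $(1,3)$ give different answers, although the second is a specialization of the first.}
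\end{Example}

The next example shows that the centers for which Theorem \ref{main} holds need not contain a Zariski open set.

\begin{Example} $[$The quartic del Pezzo surface$]$ {\rm Let $S\subset\P^4$ be a smooth intersection of two quadrics, so that $\Pic S=\Z^6$. Its lines have self-intersection $-1$, so none is a Roth line, and $\Pic X=\Z H$ for a very general center $p\in\P^4$.

A general point $p$ lies on a unique quadric $Q$ containing $S$, and the chords of $S$ through $p$ are the lines of $Q$ through $p$. So the inverse image of the double curve is the elliptic quartic $C_p$ cut on $S$ by the tangent hyperplane of $Q$ at $p$. A general hyperplane is tangent to some smooth quadric of the pencil. Hence the $C_p$ are general hyperplane sections of $S$, and their $j$-invariant is not constant.

Fix a nonzero $M\in\Pic S$ with $M\cdot H=0$, and let $p$ move along a general line. The restrictions $M|_{C_p}$ form a section of a non-isotrivial elliptic scheme over a curve. Such a section takes a torsion value at infinitely many points (see \cite[Ch. 3]{Za}). At these points a multiple of $M$ is trivial on $C_p$, and so descends to $X$ by \cite[4.1]{HP}. Therefore the centers for which $\Pic X$ has rank at least two are Zariski dense in $\P^4$.}
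\end{Example}

\begin{Remark}\label{finite}{\rm Take the surface of the last example over the algebraic closure of a finite field of odd characteristic. Then every line bundle of degree zero on $C_p$ is torsion. By \cite[4.1]{HP}, the image of $\Pic X$ in $\Pic S$ has rank six for all $p$ in a dense open set. So the conclusion of Theorem \ref{main} fails over that field.}
\end{Remark}

\end{document}
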